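\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{palatino}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{{\mathcal K}}
\DeclareMathOperator{\tb}{tb}

\begin{document}

\title[Fillable positive surgeries and symplectic disks]{Fillable positive surgeries and symplectic disks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mark and Tosun showed that a Legendrian knot has a weakly fillable positive contact surgery exactly when its transverse pushoff bounds a symplectic disk in a weak filling, and that every filling of such a surgery is a disk complement. We give a short proof of this theorem. Both implications use the same 1-form on the bidisk, and each is proved by adding a large multiple of an explicit closed 2-form to the given one. The argument needs no open books, no symplectic handle attachment theorem, and no normal form for the symplectic structure along the disk or the boundary.
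\end{abstract}

\maketitle

\section{Introduction}

Legendrian surgery takes fillable contact 3-manifolds to fillable ones, because it is realized by adding a symplectic 2-handle. Positive contact surgery can destroy fillability, and one would like to know for which knots it does not. Mark and Tosun \cite{MT} answered this question in terms of symplectic disks. Our purpose is to give a short and direct proof of their theorem.

All contact structures here are positive and cooriented. A 2-form $\omega$ {\it dominates} $\xi=\ker\alpha$ if $\alpha\wedge\omega>0$, and a {\it weak filling} of $(Y,\xi)$ is a compact symplectic 4-manifold with oriented boundary $Y$ whose symplectic form dominates $\xi$. We say that a positively transverse knot $K\subset Y$ {\it bounds a symplectic disk} $\Delta$ in such a filling if $\Delta$ is properly embedded (in particular, transverse to $Y$) and, with its symplectic orientation, has oriented boundary $K$. For an oriented Legendrian knot $\K$ and an integer $n>0$, we write $\xi^-_n(\K)$ for the contact $n$-surgery on $\K$ in which every stabilization is chosen negative.

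\begin{theorem}[Mark--Tosun {\cite[Theorem 1.1]{MT}}]\label{mainthm}
For an oriented Legendrian knot $\K$ in a closed contact 3-manifold $(Y,\xi)$, the following are equivalent.
\begin{enumerate}
\item For some integer $n>0$, the contact structure $\xi_n^-(\K)$ has a weak filling $(Z',\omega')$.
\item There is a weak filling $(Z,\omega)$ of $(Y,\xi)$ in which a positive transverse pushoff of $\K$ bounds a symplectic disk $\Delta$.
\end{enumerate}
Given any $(Z',\omega')$ as in {\rm (1)}, one can find $Z$ and $\Delta$ as in {\rm (2)} such that deleting a tubular neighborhood of $\Delta$ from $Z$ leaves a manifold symplectomorphic to $(Z',\omega')$.
\end{theorem}

That (1) implies (2) is due to Conway, Etnyre and Tosun \cite[Theorem 1.13]{CET}, who state it for the standard 3-sphere. Their proof rests on the symplectic 2-handles of Gay \cite{Gay} and Wendl \cite[Theorem 5]{Wendl}, and the proof in \cite{MT} applies Wendl's theorem to cap off an open book. The converse is due to Mark and Tosun. They braid the knot in a supporting open book, put $\omega$ in normal form near $\Delta$, and interpolate between two contact forms on the boundary of the disk complement. They then recognize the resulting contact structure by computing a monodromy.

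We will derive Theorem \ref{mainthm} from its counterpart for transverse knots. By the {\it framing} of a disk $\Delta$ we mean the framing of $\partial\Delta$ that extends to a trivialization of the normal bundle of $\Delta$. Inadmissible transverse surgery is reviewed in Section \ref{modelsec}.

\begin{theorem}\label{transthm}
Let $K$ be a positively transverse knot in a closed contact 3-manifold $(Y,\xi)$, and let $(Y',\xi')$ be the result of inadmissible transverse surgery on $K$ with framing $f$.
\begin{enumerate}
\item[(a)] Every weak filling of $(Y',\xi')$ has the form $(Z-U,\omega)$, where $(Z,\omega)$ is a weak filling of $(Y,\xi)$ in which $K$ bounds a symplectic disk of framing $f$, and $U$ is a tubular neighborhood of that disk.
\item[(b)] Suppose $K$ bounds a symplectic disk $\Delta$ of framing $f$ in a weak filling $(Z,\omega)$ of $(Y,\xi)$. Then $\Delta$ has a tubular neighborhood $U$ such that, after a deformation of $\omega$ in a collar of $Y$, the manifold $Z-U$ is a weak filling of $(Y',\xi')$.
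\end{enumerate}
\end{theorem}

The proof starts from one 1-form $\lambda$ on the bidisk, singular along the central disk and chosen without reference to any filling. On the boundary of a tube around that disk, whether wide or thin, $\lambda$ gives the contact structure $\xi'$ by the very definition of the surgery. Hence there is no contact structure to identify afterward. For (a) we glue in a wide tube and add a large multiple of $d(\rho\lambda)$, where $\rho$ is a cutoff function. For (b) we delete a thin tube and add a large multiple of $d(\rho\alpha)$ in a collar of $Y$. The given form dominates $\xi'$ along the thin tube simply because $\Delta$ is symplectic, and the added form dominates it everywhere else.

Several ingredients are borrowed. Rotationally symmetric handle models go back to Gay \cite{Gay} and Eliashberg \cite{Eliashberg}, and our tubes and singular primitive are close relatives of those in \cite[Section 3.3]{MT}. Adding $d(\rho\alpha)$ in a collar is Eliashberg's device \cite[Proposition 4.1]{Eliashberg}, and gaining positivity from a large multiple of a closed form is Thurston's \cite{Thurston}. It is also known that a weak filling can be glued to a cobordism with strongly concave end once its symplectic form extends as a closed form; see for instance \cite[Remark 2.21]{Zhou}. Thus our proof of (a) is a compact version of a known construction. What is new, as far as we know, is the argument for (b) and the use of a single model for both parts.

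In Section \ref{appsec} we deduce Theorem \ref{mainthm} from Theorem \ref{transthm}, using Conway's comparison of contact and transverse surgery. That purely 3-dimensional result, which is also used in \cite{MT}, is our only input beyond textbook facts. Theorem \ref{transthm} is proved in Sections \ref{modelsec}--\ref{carvesec}. Section \ref{exactsec}, which is not needed for Theorem \ref{mainthm}, shows that the deformation in (b) can be avoided; this recovers \cite[Theorem 1.2]{MT}.

\section{Application to Contact Surgery}\label{appsec}

We write $\tb$ for the contact framing of $\K$, so that every framing of $\K$, or of its transverse pushoff, is $\tb+m$ for a unique integer $m$. The knot need not be nullhomologous.

\begin{theorem}[Conway {\cite[Theorem 1.2 and the paragraph following it]{Conway}}]\label{conwaythm}
Let $K$ be a positive transverse pushoff of the oriented Legendrian knot $\K$. For every integer $n>0$, the contact structure $\xi_n^-(\K)$ is contactomorphic to the result of inadmissible transverse surgery on $K$ with framing $\tb+n$.
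\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}, assuming Theorem \ref{transthm}]
Theorems \ref{conwaythm} and \ref{transthm}(a) show that (1) implies (2), and also give the final assertion.

Conversely, let $\Delta\subset Z$ be as in (2), with framing $\tb+m$. Blow up $Z$ symplectically at $j$ interior points of $\Delta$, using small Darboux balls in which $\Delta$ is a complex line \cite[Section 7.1]{MS}. The proper transform is a symplectic disk with the same boundary, in a new weak filling of $(Y,\xi)$. Each blowup lowers the relative Euler number of the normal bundle by one, so the new disk has framing $\tb+m+j$. Choose $j\geq0$ with $n=m+j>0$. Then $\xi^-_n(\K)$ is weakly fillable by Theorems \ref{transthm}(b) and \ref{conwaythm}.
\end{proof}

\begin{remark}
The proof keeps track of the coefficient: for a given $n>0$, the structure $\xi_n^-(\K)$ is weakly fillable if and only if (2) holds with a disk of framing $\tb+n$. Blowing up then shows that all larger integer surgeries are weakly fillable too. This use of blowups appears in \cite[Section 1]{MT}.
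\end{remark}

\section{Proof of the Transverse Theorem}\label{proofsec}

\subsection{A model for transverse surgery}\label{modelsec}

Write points of $\mathbb C^2$ as $(z,w)=(\sqrt x\,e^{i\theta},\sqrt y\,e^{i\phi})$. The forms $x\,d\theta$ and $y\,d\phi$ are smooth, and we orient $\mathbb C^2$ by $dx\wedge d\theta\wedge dy\wedge d\phi$. For $a>0$ put
\[
Q=\{x\leq1,\ y\leq a\},\qquad \Delta_0=Q\cap\{y=0\},\qquad \nu=Q\cap\{x=1\}.
\]
For small $a$ we can identify a neighborhood of $K$ in $Y$ with $\nu$, so that $K=\partial\Delta_0$, the framing $f$ is the product framing, and $\xi$ has a contact form $\alpha$ that is given on $\nu$ by
\[
\alpha=d\theta+y\,d\phi .
\]
Indeed, the neighborhood theorem for transverse knots \cite[Section 2.5]{Geiges} gives this for some framing. Replacing $\phi$ by $\phi+j\theta$ changes the form to $(1+jy)\,d\theta+y\,d\phi$, and we return to the model by dividing by $1+jy$ and using $y/(1+jy)$ in place of $y$.

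Fix a smooth function $g:[0,a]\to\mathbb R$ with
\begin{equation}\label{gcond}
g'>0,\qquad g(0)<0,\qquad g(y)=y\ \mbox{ for } y\geq a/2,
\end{equation}
and define
\[
\lambda=x\,d\theta+g(y)\,d\phi\qquad\mbox{on } Q-\Delta_0 .
\]
This form restricts to $\alpha$ on $\nu\cap\{y\geq a/2\}$. Although $\lambda$ is singular along $\Delta_0$, its derivative
\[
d\lambda=dx\wedge d\theta+g'(y)\,dy\wedge d\phi
\]
is a smooth symplectic form on all of $Q$, which is positive on $\Delta_0$ and dominates $\xi$ on $\nu$.

Put $p=g(y)$. A {\it profile} is a smooth arc $s\mapsto(x(s),p(s))$ of the following kind (Figure \ref{profilefig}). Choose $p_0\in(g(0),0)$ and $p_1\in[p_0,a)$, follow the straight segments from $(0,p_0)$ to $(1,p_1)$ to $(1,a)$, and round the corner in a small neighborhood of $(1,p_1)$. With dots denoting derivatives in $s$, we have $\dot x,\dot p\geq0$ and
\begin{equation}\label{winding}
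x\dot p-p\dot x>0 .
\end{equation}
Indeed, the left side is $-p_0\dot x$ on the first segment and $\dot p$ on the second. The inequality survives the rounding because it is open, and linear in the velocity.

\begin{figure}[ht]
\begin{tikzpicture}[scale=3.1]
\begin{scope}
\fill[black!12] (0,0) -- (0,.15) -- (.9,.735) .. controls (1,.8) .. (1,.9) -- (1,0) -- cycle;
\draw (0,0) rectangle (1,1);
\draw[dotted] (0,.3) node[left]{$0$} -- (1,.3);
\draw[dotted] (0,.65) node[left]{$a/2$} -- (1,.65);
\node[left] at (0,1) {$a$};
\node[left] at (0,0) {$g(0)$};
\draw[very thick] (0,.15) -- (.9,.735) .. controls (1,.8) .. (1,.9) -- (1,1);
\node at (.36,.5) {$H$};
\node at (.7,.16) {$U$};
\node[below] at (.5,0) {$\Delta_0$};
\node[right] at (1,.5) {$\nu$};
\end{scope}
\begin{scope}[shift={(1.6,0)}]
\fill[black!12] (0,0) -- (0,.14) -- (.9,.14) .. controls (1,.14) .. (1,.24) -- (1,0) -- cycle;
\draw (0,0) rectangle (1,1);
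\draw[dotted] (0,.3) node[left]{$0$} -- (1,.3);
\draw[very thick] (0,.14) -- (.9,.14) .. controls (1,.14) .. (1,.24) -- (1,1);
\node at (.3,.22) {$H$};
\node at (.7,.07) {$U$};
\node[below] at (.5,0) {$\Delta_0$};
\node[right] at (1,.5) {$\nu$};
\end{scope}
\end{tikzpicture}
\caption{Profiles in the $(x,p)$-plane: a wide one for part (a), and a thin one for part (b).}
\label{profilefig}
\end{figure}

The points of $Q$ that project to the profile form a smooth solid torus $H$. Those that project below it form a tubular neighborhood $U$ of $\Delta_0$, open in $Q$. We orient $H$ as part of the boundary of $Q-U$. Its outward conormal is then $\dot y\,dx-\dot x\,dy$, and $d\theta\wedge ds\wedge d\phi$ is positive. For functions $F$ and $G$ of $s$ we have, on $H$,
\begin{equation}\label{wedge}
\lambda\wedge d(F\,d\theta+G\,d\phi)=(x\dot G-p\dot F)\,d\theta\wedge ds\wedge d\phi .
\end{equation}
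In particular \eqref{winding} says that $\lambda$ is a positive contact form on $H$. Since $(H,\lambda)$ and $(\nu,\alpha)$ coincide near their common boundary, the closed manifold
\[
Y'=(Y-\nu)\cup H
\]
has a contact form $\alpha'$ equal to $\alpha$ on $Y-\nu$ and to $\lambda$ on $H$.

Recall the definition of {\it inadmissible transverse surgery} with framing $f$ \cite{BE}, \cite[Section 2.3]{Conway}. One completes $Y-K$ by a boundary torus and attaches a layer $T^2\times I$, in which the contact planes continue to rotate until the characteristic foliation first consists of $f$-longitudes. These longitudes are then collapsed by a contact cut \cite{Lerman}. Up to contactomorphism, the result depends only on $f$ and the transverse isotopy class of $K$.

\begin{lemma}\label{surgerylem}
For every profile, $(Y',\ker\alpha')$ is the result of inadmissible transverse surgery on $K$ with framing $f$.
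\end{lemma}

\begin{proof}
Away from the core of $H$ the contact structure is the kernel of $d\theta+(p/x)\,d\phi$. By \eqref{winding} the ratio $p/x$ is a coordinate, which decreases from $a$ to $-\infty$ as we move from $\partial H$ to the core. The region $p/x>0$ is therefore a copy of $(\nu-K,\xi)$, and the rest is the added layer. The characteristic foliation is directed by $p\,\partial_\theta-x\,\partial_\phi$, so it first consists of $\theta$-circles at $x=0$, where these circles are collapsed.
\end{proof}

\subsection{Collars and positivity}\label{collarsec}

The next lemma is a pointwise form of Eliashberg's collar deformation.

\begin{lemma}\label{collarlem}
Let $\omega$ be a 2-form, $\sigma$ a 1-form and $t$ a function, defined near a compact subset $S$ of an oriented 4-manifold. Suppose that on $S$
\[
\omega^2>0,\qquad dt\wedge\sigma\wedge\omega>0,\qquad dt\wedge\sigma\wedge d\sigma>0 .
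\]
Then there is $k>0$ such that, for any smooth function $\rho=\rho(t)$, we have $(\omega+d(\rho\sigma))^2>0$ at all points of $S$ where $\rho'\geq k\rho\geq0$.
\end{lemma}

\begin{proof}
The square equals
\[
\omega^2+2(\rho'\,dt\wedge\sigma\wedge\omega+\rho\,d\sigma\wedge\omega)+\rho\,\big(2\rho'\,dt\wedge\sigma\wedge d\sigma+\rho\,(d\sigma)^2\big).
\]
Take $k$ so large that $k\,dt\wedge\sigma\wedge\omega+d\sigma\wedge\omega$ and $2k\,dt\wedge\sigma\wedge d\sigma+(d\sigma)^2$ are positive on $S$.
\end{proof}

Let $\rho_0(t)=e^{-1/t}$ for $t>0$ and $\rho_0(t)=0$ for $t\leq0$. Every multiple $\rho=C\rho_0$ with $C\geq0$ satisfies $\rho'\geq k\rho\geq 0$ for $t\leq k^{-1/2}$. We will also use the following immediate consequence of compactness.
\begin{itemize}
\item[$(*)$] Let $\mu_0,\mu_1$ be 3-forms on a closed oriented 3-manifold. If $\mu_1\geq0$, and $\mu_0>0$ wherever $\mu_1=0$, then $\mu_0+C\mu_1>0$ for all large $C$.
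\end{itemize}

\subsection{Gluing in a symplectic disk}\label{gluesec}

\begin{proof}[Proof of Theorem \ref{transthm}, part (a)]
Let $(Z',\omega')$ be a weak filling of $(Y',\xi')$. By Lemma \ref{surgerylem} we may describe its boundary using a profile with $p_1>a/2$, rounded so that $U$ contains $\nu\cap\{y\leq a/2\}$. Attach $U$ to $Z'$ by identifying a collar of $H$ in $Q-U$ with a collar of $H$ in $Z'$. This gives a smooth compact manifold $Z=Z'\cup U$ with boundary $(Y'-H)\cup\nu=Y$, in which $K$ bounds the disk $\Delta=\Delta_0$ of framing $f$. The collar of $H$ retracts to a circle, so $\omega'$ has a primitive there. Extending this primitive arbitrarily over $U$ extends $\omega'$ to a closed 2-form $\omega_0$ on $Z$.

Let $t$ be a defining function for $H$ in $Q$, with $U=\{t>0\}$. The triple $(\omega_0,\lambda,t)$ satisfies the inequalities of Lemma \ref{collarlem} along $H$, since $Z'$ is a weak filling. Hence it satisfies them on $S=\{0\leq t\leq2\delta\}$ for small $\delta>0$, and we obtain a constant $k$. Decrease $\delta$ so that $\delta\leq k^{-1/2}$ and so that $S$ misses the compact subset $\Delta\cup(\nu\cap\{y\leq a/2\})$ of $U$. Choose a smooth nondecreasing function $\rho(t)$ equal to $\rho_0$ for $t\leq\delta$ and to $1$ for $t\geq2\delta$, and put
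\[
\Omega=d(\rho\lambda)\ \mbox{ on } U,\qquad \Omega=0\ \mbox{ on } Z' .
\]
Near $\Delta$ this is $d\lambda$, so $\Omega$ is a smooth closed form on $Z$. The form $\omega=\omega_0+C\Omega$ restricts to $\omega'$ on $Z'=Z-U$, and we claim that for large $C$ it has the other required properties.
\begin{itemize}
\item {\it $\omega$ is symplectic.} On $\{0\leq t\leq\delta\}$ this holds for all $C\geq0$, by Lemma \ref{collarlem}. On the compact set $\{t\geq\delta\}$ it holds for large $C$, because there $\Omega^2=2\rho\rho'\,dt\wedge\lambda\wedge d\lambda+\rho^2(d\lambda)^2>0$.
\item {\it $\omega$ is positive on $\Delta$.} This holds for large $C$ because $\Omega|_\Delta=dx\wedge d\theta$.
\item {\it $\omega$ dominates $\xi$.} On $Y\cap U$, the form $\alpha\wedge\Omega$ equals $\alpha\wedge d\lambda$ where $y\leq a/2$ and $\rho\,\alpha\wedge d\alpha$ where $y>a/2$, so it is positive. The set $Y-U$ lies in $Y'$; on it $\Omega=0$ and $\alpha\wedge\omega_0=\alpha'\wedge\omega'>0$. Now apply $(*)$.\qedhere
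\end{itemize}
\end{proof}

\subsection{Removing a symplectic disk}\label{carvesec}

\begin{proof}[Proof of Theorem \ref{transthm}, part (b)]
Since $\Delta$ has framing $f$, for small $a$ the smooth tubular neighborhood theorem extends the inclusion $\nu\subset Y$ to an embedding $Q\subset Z$ with $\Delta_0=\Delta$ and $Q\cap Y=\nu$. The orientations of $Q$ and $\Delta_0$ agree with those given by $\omega$, because they induce the same orientations on $\nu$ and $K$. We ask nothing else of $\omega$ in these coordinates.

Extend the radial collar of $\nu$ in $Q$ to a collar of $Y$ in $Z$, with collar coordinate $x\leq1$, and pull $\alpha$ back to it. The triple $(\omega,\alpha,x)$ satisfies the inequalities of Lemma \ref{collarlem} near $Y$. So if $\delta>0$ is small and we put
\[
\rho(x)=\rho_0(x-1+\delta),\qquad \Omega=d(\rho\alpha),
\]
with $\Omega$ extended by zero, then $\omega+C\Omega$ is symplectic on $Z$ for every $C\geq0$.

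Write $w=u+iv$, so that $dy\wedge d\phi=2\,du\wedge dv$ and
\begin{equation}\label{tube}
-dy\wedge\lambda\wedge\omega=-2g(y)\,du\wedge dv\wedge\omega-dy\wedge(x\,d\theta)\wedge\omega .
\end{equation}
The right side is smooth on all of $Q$. Along $\Delta$ its first term is positive, since $\Delta$ is symplectic and $g(0)<0$, and its second term vanishes, since $dy=0$ there. Choose $\epsilon>0$ so small that $g(\epsilon)<0$ and \eqref{tube} is positive on $\{y=\epsilon\}$. Take the profile with $p_0=p_1=g(\epsilon)$, with its corner rounded inside $\{x>1-\delta,\ p<0\}$. Then $Z-U$ has boundary $Y'$, and $\ker\alpha'=\xi'$ by Lemma \ref{surgerylem}. We divide $Y'$ into three parts.
\begin{itemize}
\item On $H\cap\{x\leq1-\delta\}$ we have $\Omega=0$. Here $H$ is the tube $\{y=\epsilon\}$, with outward conormal $-dy$, so $\alpha'\wedge\omega>0$ by the choice of $\epsilon$.
\item On $H\cap\{x>1-\delta\}$, formula \eqref{wedge} with $F=\rho$ and $G=\rho y$ gives
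\[
\alpha'\wedge\Omega=\big(x\rho\,\dot y+(xy-p)\rho'\,\dot x\big)\,d\theta\wedge ds\wedge d\phi .
\]
This is positive, because $\rho,\rho'>0$, the derivatives $\dot x,\dot y$ are nonnegative and not both zero, and $p<0$ wherever $\dot x>0$.
\item On $Y'-H$ we have $\alpha'\wedge\Omega=\rho(1)\,\alpha\wedge d\alpha>0$.
\end{itemize}
By $(*)$, the symplectic form $\omega+C\Omega$ dominates $\xi'$ for large $C$.
\end{proof}

This finishes the proof of Theorem \ref{transthm}, and hence of Theorem \ref{mainthm}.

\subsection{Deformed vs undeformed fillings}\label{exactsec}

In \cite[Theorem 1.2]{MT} the disk complement carries the restriction of the original symplectic form. The same model gives this statement too, at the price of choosing $Q$ and $g$ with more care.

\begin{proposition}\label{exactprop}
In Theorem \ref{transthm}{\rm (b)}, one can choose $U$ inside any given neighborhood of $\Delta$ so that $(Z-U,\omega)$ is a weak filling of $(Y',\xi')$, with no deformation of $\omega$.
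\end{proposition}

\begin{proof}
Let $N$ be the $\omega$-orthogonal complement of $T\Delta$. We first arrange that $x\,d\theta$ vanishes on $N$. Embed $Q$ as in Section \ref{carvesec}, inside the given neighborhood, with the disks $\{z=\mathrm{const}\}$ tangent to $N$ for $x\leq1/2$. There is a unique function $\ell$ on $Q$, real-linear in $w$ and zero for $x\leq1/2$, such that $x(d\theta+d\ell)$ vanishes on $N$. Along $K$ we have $dx\wedge d\theta\wedge\omega>0$, because $\omega$ dominates $\xi$. We also have $dx\wedge(d\theta+d\ell)\wedge\omega>0$ there, because in the splitting $T\Delta\oplus N$ this form is the product of $(dx\wedge d\theta)|_{T\Delta}$ and $\omega|_N$. After shrinking $a$ we may therefore assume that $(\alpha+\tau\,d\ell)\wedge\omega>0$ on $\nu$ for all $\tau\in[0,1]$, and also that $|\partial_\theta\ell|<1$ on $Q$.

Let $\chi(y)\in[0,1]$ be a cutoff function equal to $1$ near $0$ and to $0$ near $a$. For $c>0$ put $h=c\chi\arctan(\ell/c)$. Then
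\[
dh=\tau\,d\ell+c\arctan(\ell/c)\,d\chi,\qquad\mbox{where } \tau=\frac{\chi}{1+\ell^2/c^2}\in[0,1],
\]
so $(\alpha+dh)\wedge\omega>0$ on $\nu$ for small $c$. Since $|\partial_\theta h|<1$, the map $\Psi(z,w)=(e^{ih}z,w)$ is a diffeomorphism of $Q$. It fixes $\Delta$ and extends to $Z$ by the identity. We have $\Psi^*\alpha=\alpha+dh$ on $\nu$, and $dh=d\ell$ along $\Delta$. Thus $\Psi_*\omega$ dominates $\xi$, and $x\,d\theta$ vanishes on $\Psi_*N$. Replacing $(Z,\omega)$ by the symplectomorphic filling $(Z,\Psi_*\omega)$, we may assume that $x\,d\theta$ vanishes on $N$.

Now $du\wedge(x\,d\theta)\wedge\omega$ and $dv\wedge(x\,d\theta)\wedge\omega$ vanish along $\Delta$. Since $dy=2(u\,du+v\,dv)$, the last term of \eqref{tube} is $O(y)$. For small $\epsilon$, choose $g$ as in \eqref{gcond} with $g(\epsilon)=-\epsilon^{3/4}$ and $g(y)=y$ for $y\geq2\epsilon$. Then \eqref{tube} gives
\[
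-dy\wedge\lambda\wedge\omega>0\quad\mbox{on }\{y=\epsilon\}.
\]
Moreover $|d\phi|=O(y^{-1/2})$, so the difference $\lambda-\alpha=(g(y)-y)\,d\phi$ is $O(\epsilon^{1/4})$ on $\nu\cap\{y\geq\epsilon\}$. Hence
\[
dx\wedge\lambda\wedge\omega>0\quad\mbox{on }\nu\cap\{y\geq\epsilon\}.
\]
Both inequalities hold near the torus $\{x=1,\ y=\epsilon\}$. Take the profile with $p_0=p_1=g(\epsilon)$, rounded within the region where both hold. The outward conormal of $H$ is a nonnegative combination of $dx$ and $-dy$, so $\omega$ dominates $\ker\lambda$ on $H$. On the rest of $Y'$ nothing has changed.
\end{proof}

A Legendrian approximation of $K$ has contact framing less than $f$ after enough negative stabilizations. By Theorem \ref{conwaythm}, the contact structure $\xi'$ is then a positive contact surgery on that approximation, which is the remaining assertion of \cite[Theorem 1.2]{MT}.

\end{document}
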